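# Nearby cycles along secant varieties of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brogan computed the nearby cycles along the secant hypersurface of a rational normal curve of even degree. We solve the same problem in higher codimension and arbitrary genus. For a curve of genus $g$ embedded in degree at least $2g+2k+1$, we find all simple constituents of the Verdier specialization along the $k$-th secant variety, together with their weights and the action of monodromy. This includes every remaining secant variety of every rational normal curve. In contrast with the hypersurface case, the largest Jordan block for an eigenvalue of order $q$ has size $\lfloor (k+1)/q\rfloor$.

## 1. Introduction

Let $C$ be a smooth complex projective curve of genus $g$, embedded by a line bundle $M$ of degree $d$. Put $V=H^0(C,M)^*$, and let $X_k\subset V$ be the cone over the variety of $k$-secant $(k-1)$-planes, with $X_0=\{0\}$. We study the nearby cycles along $X_k$.

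For $g=0$ and $d=2k$, the cone $X_k$ is cut out by a Hankel determinant. The main theorem of Brogan [Bro] says that the monodromy eigenvalues are then the roots of unity of order $q\le k+1$. Each eigenspace of the nearby cycles is pure, being the intersection complex of a rank one local system on an open subset of $X_{k+1-q}$.

Since then, Lin [Lin] has computed the Bernstein–Sato polynomial of this determinant, and Doan [Doa] the topological zeta functions of all Hankel determinantal varieties. Chen, Dirks, Olano and Raychaudhury [CDOR] proved that these varieties are rational homology manifolds. To our knowledge, the nearby cycles have not been determined in higher codimension.

In arbitrary codimension, the nearby cycles take the form of the **Verdier specialization** $\mathrm{Sp}$ of $\mathbb Q_V[\dim V]$. This is a mixed Hodge module on the normal cone $\mathcal N$ of $X_k$. For a hypersurface $f=0$, its restriction to $X_k\times\{1\}$ is $\psi_f$ up to shift. We write $\mathrm{Sp}_\lambda$ for a generalized eigenspace of the monodromy, and $N$ for the logarithm of its unipotent part. Throughout,
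$$d\ge 2g+2k+1,\qquad n=k+1,\qquad r=\dim V,\qquad c=r-2n\ge g .$$
In genus zero, this covers all proper secant varieties other than Brogan's.

### 1.1. The normal cone

Section 2 describes $\mathcal N$. For a line bundle $L$, put $V(L)=H^0(L)^*$. A vector $x\in V(L)$ is **supported on** an effective divisor $D$ if it kills $H^0(L(-D))$. Its **rank** is the least degree of such a divisor. When this minimal divisor is unique, we call it $\operatorname{supp}x$.

An **$m$-label** for $L$ is one of the following:

- an effective divisor $D$ of degree $m$;
- a pair $(D,[y])$, where $\deg D<m$ and $y\in V(L(-2D))$ is a vector of rank $>m-\deg D$, taken up to scale.

**Theorem 1.1.** *The $\mathbb C^*$-orbits of $\mathcal N$ outside the zero section correspond bijectively to pairs consisting of a point $x\in X_k$ and an $n$-label for $M$ with $D\ge\operatorname{supp}x$.*

Let $\lambda$ be a root of unity of order $q$. Take $m,e\ge0$ with $1\le m+e\le n/q$. Let $S_{m,e}$ parametrize the points of $\mathcal N$ with
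$$\deg D=n-qe,\qquad D=\operatorname{supp}x+qG,\qquad G\in C^{(m)} .$$
It carries a natural rank one local system $L_\lambda$ of order $q$, constructed in §2.4. A partition $\mu$ of $m$ gives an irreducible representation of the symmetric group, hence a local system on the locus where $G$ is reduced. We tensor this with $L_\lambda$ and denote the resulting intersection complex on $\mathcal N$ by $IC^\lambda_e(\mu)$.

We set $IC^\lambda_e(\mu)=0$ if $(m,e)$ is out of range, if $\mu$ is not a partition, or if $S_{m,e}$ is empty. The last case occurs exactly when $c=0<e$.

### 1.2. The nearby cycles

Section 3 contains the computation. Let $U=\mathbb Q\oplus\mathbb Q(-1)$ be the standard representation of $\mathfrak{sl}_2$, so that $N$ acts on $\operatorname{Sym}^jU$ by one Jordan block of size $j+1$. Every summand below is Tate twisted so that its weights are symmetric about $r$.

**Theorem 1.2.** *There is an isomorphism of graded Hodge modules, compatible with $N$,*
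$$\operatorname{gr}^W\mathrm{Sp}_\lambda\cong\bigoplus_{i,j\ge0}\operatorname{Sym}^jU\otimes\Big(IC^\lambda_0(c+1,2^i,1^j)\oplus\bigoplus_{e\ge1}IC^\lambda_e(2^i,1^j)\Big)\ \oplus\ \mathcal R_\lambda ,$$
*where $\mathcal R_\lambda$ is supported on the zero section and vanishes for $\lambda\neq1$.*

To describe $\mathcal R_1$, put $H=H^1(C,\mathbb Q)$ and
$$\varepsilon_l=\frac{z^{l/2}(1+z^3)}{1-z^2}\quad(l\text{ even}),\qquad \varepsilon_l=\frac{z^{(l+3)/2}\,U}{1-z^2}\quad(l\text{ odd}).$$
For $l\geq1$, with $\operatorname{Sym}^{-1}U=0$, define
$$\varrho_l=\varepsilon_{l+4},\qquad \varrho_0=z^2,\qquad \varrho_{-l}=-\varepsilon_l-(-1)^l(1-z+z^2)\operatorname{Sym}^{l-2}U .$$

**Theorem 1.3.** *We have $\mathcal R_1=\bigoplus_{a=0}^kR_a\otimes IC_{X_a}$, where the Hodge structures $R_a$ with their $\mathfrak{sl}_2$-action are given by*
$$\sum_aR_az^{n-a}\equiv\frac{\sum_{j\ge0}\operatorname{Sym}^j(H\otimes U)z^j}{1-z}\ \sum_{i=0}^{2g}\wedge^iH\,z^i\varrho_{c-i}\pmod{z^{n+1}}.$$
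*In particular, $\mathcal R_1=0$ if $d\ge g+4k$.*

**Corollary 1.4.** *The least integer $\ell\geq 0$ with $N^\ell=0$ on $\mathrm{Sp}_\lambda$ is $\lfloor(k+1)/q\rfloor$. Thus $\mathrm{Sp}_\lambda$ is nonzero and pure exactly when $(k+1)/2<q\le k+1$. In that case it is the intersection complex of a rank one local system.*

By the local models of Budur and Doan [BD], the case $g=0$ also gives, étale locally, the specialization along every proper hyperelliptic Brill–Noether locus other than the theta divisor.

The degree bound cannot be lowered (Remark 2.8). We do not treat smaller degrees, nor do we compute the extensions between the weight-graded pieces.

The proof rests on the resolution of Bertram [Ber] and on the theorems of Ein, Niu and Park [ENP1]. Intersection complexes are recognized by self-duality and a weight bound, as in Kazhdan–Lusztig theory. The sums over two-column partitions are the Picard–Lefschetz oscillators that Schieder [Sch] found for a degeneration of the moduli stack of $SL_2$-bundles. The restriction to divisors divisible by $q$ has an analogue in Lysenko's twisted Eisenstein series [Lys].

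## 2. The normal cone of a secant variety

### 2.1. Ranks and norms

Let $X_a(L)$ and $X_a^\circ(L)$ be the sets of vectors of rank $\le a$ and of rank exactly $a$. We use the following known results.

**Theorem 2.1.** *Suppose $\deg L\ge2g+2a-1$.*

1. ([Ber, §1]; see also [ENP2].) *Every $x\in X_a(L)$ has a well-defined support, contained in each divisor of degree $a$ on which $x$ is supported. The vector bundle $\mathbb B^a\to C^{(a)}$ with fibers $H^0(L|_D)^*$ maps properly onto $X_a(L)$. The open set of generators of these $\mathcal O_D$-modules maps isomorphically onto $X_a^\circ(L)$. The normal space to $X^\circ_a(L)$ at $x$ is $V(L(-2\operatorname{supp}x))$.*
2. ([ENP1], [ENP2].) *The cone $X_a(L)$ is normal. If $\deg L\ge2g+2a$, its ideal is generated in degree $a+1$. If $\deg L\ge2g+2a+1$, the relations among these generators are generated by linear ones.*

Write $\mathrm{Nm}_G$ for the norm along a divisor $G$. Let $\mathcal A_L^{(q)}$ be the line bundle on $C^{(m)}$ with fibers $\mathrm{Nm}_G(L\otimes\omega_C^{-1}(-qG))$, and put $\mathcal A_L=\mathcal A_L^{(1)}$. The norm is multiplicative, and $\mathrm{Nm}_G\mathcal O(G')\cong\mathrm{Nm}_{G'}\mathcal O(G)$. Hence, in families,
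$$\mathcal A_L|_{qG}\cong(\mathcal A^{(q)}_L|_G)^{\otimes q},\qquad \mathcal A^{(q)}_L|_{G+G'}\cong\mathcal A^{(q)}_L|_G\otimes\mathcal A^{(q)}_{L(-2qG)}|_{G'}.\tag{2.1}$$
The pullback of $\mathcal A_L$ to $C^m$ is $L^{\boxtimes m}(-2\sum_{i<j}\Delta_{ij})$. For $q=1$, we normalize the second isomorphism to be the obvious one at distinct points.

The residue pairing identifies $H^0(L|_D)^*$ with $H^0(\omega_C(D)\otimes L^{-1}|_D)$. A vector $x$ with support $D$ therefore has a nonzero norm $\mathrm{Nm}(x)\in\mathcal A_L^*|_D$. If $D=\sum p_i$ is reduced and $x=\sum w_i$ with $w_i\in L_{p_i}^*$, then $\mathrm{Nm}(x)=\bigotimes w_i$.

### 2.2. Equations

Put $I_m(L)=H^0(C^{(m)},\mathcal A_L)$. This is the space of symmetric sections of $L^{\boxtimes m}$ vanishing on the diagonals. We regard $F\in I_m(L)$ as the polynomial $F(x)=\langle F,x^{\otimes m}\rangle/m!$. By multilinearity, $I_m(L)$ consists exactly of the forms of degree $m$ vanishing on $X_{m-1}(L)$.

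For $\deg D=a\le m$, restriction to $D+C^{(m-a)}$ gives an element
$$F_D\in\mathcal A_L|_D\otimes I_{m-a}(L(-2D)).$$

**Lemma 2.2.** *Let $\deg L\geq 2g+2a-1$, and let $x\in X_a^\circ(L)$ have support $D$. Let $\bar y\in V(L(-2D))$ be the image of $y\in V(L)$. Then*
$$F(x+\epsilon y)=\epsilon^{m-a}\,\mathrm{Nm}(x)\,F_D(\bar y)+O(\epsilon^{m-a+1}).$$

*Proof.* For reduced $D$, expand by multilinearity and use that $F$ vanishes on the diagonals. The general case follows by continuity on $X_a^\circ(L)$. ∎

**Lemma 2.3.** *If $\deg L\ge2g+2m-2$, then $F\mapsto F_D$ is surjective.*

*Proof.* By induction we may take $D=p$. The case $m=1$ is clear. Let $m\ge2$ and $F'\in I_{m-1}(L(-2p))$, and choose $\phi\in H^0(L)$ with $\phi(p)\ne0$.

A vector $x'\in X^\circ_{m-1}(L(-p))$ whose support avoids $p$ has a unique lift $x\in V(L)$ with the same support. Consider the function $x'\mapsto\phi(x)F'(x)$ near a general point of the divisor where the support contains $p$. Write $x'=\sum w_i$ with $w_i\in L(-p)_{p_i}^*$. Then $\phi(x)=\sum\langle\phi,w_i\rangle$ has a simple pole along this divisor, while $F'(x)=\langle F',\bigotimes w_i\rangle$ vanishes along it.

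The function is thus regular in codimension one on the normal cone $X_{m-1}(L(-p))$. So it is the restriction of a form $F''$ of degree $m$ on $V(L(-p))$. Now $F=\phi F'-F''$ lies in $I_m(L)$. Its derivative in the direction of evaluation at $p$ is $F_p=\phi(p)F'$. ∎

Suppose $\deg L\ge2g+2m-1$. An $m$-label defines, up to scale, a functional $F\mapsto F_D$ or $F\mapsto F_D(y)$ on $I_m(L)$. It is nonzero by Lemma 2.3 and Theorem 2.1(2).

**Lemma 2.4.** *The functional of a label determines $D$.*

*Proof.* We claim that it kills $I_m(L(-p))$ if and only if $p\in D$. This subspace consists of the sections vanishing on $p+C^{(m-1)}$, which proves one direction.

Suppose $p\notin D$, and put $e=m-\deg D$. By Lemma 2.3, the subspace restricts onto $I_e(L(-2D-p))$. If $e=0$, the functional is therefore nonzero on it. If $e>0$ and the functional kills it, then the image of $y$ in $V(L(-2D-p))$ has rank $\le e-1$, by Theorem 2.1(2). Then $y$ has rank $\le e$, a contradiction. This proves the claim.

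If $p\in D$, the functional factors through the surjection $F\mapsto F_p$. The induced functional comes from an $(m-1)$-label for $L(-2p)$ with divisor $D-p$. We conclude by induction. ∎

### 2.3. Bertram's resolution

Set $V_0=V$. Let $\widetilde X_j\subset V_j$ be the strict transform of $X_j$, and for $j\le k$ let $V_{j+1}$ be the blow-up along it, with exceptional divisor $E_j$.

Since $M$ separates $2n$ points, Bertram's theorem applies [Ber, §2] (see also [SY]). It says that for $j\le n$ the divisor $E_0+\dots+E_{j-1}\subset V_j$ has simple normal crossings, and that $\widetilde X_j$ is smooth and transverse to its strata. Bertram works in projective space. Our version follows by pullback, because $V_1$ is the tautological line bundle over that space. We write $E_J=\bigcap_{i\in J}E_i$, and $E_J^\circ$ for its open stratum.

Let $J=\{j_0<\dots<j_{s-1}\}\subset\{0,\dots,j-1\}$, and put $j_{-1}=0$ and $D_{-1}=0$. A **chain** of type $J$ is a sequence $(x_0,[x_1],\dots,[x_s])$ with $x_i\in V(M(-2D_{i-1}))$, subject to two conditions:

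- for $i<s$, the vector $x_i$ has rank $j_i-j_{i-1}$, and $D_i=D_{i-1}+\operatorname{supp}x_i$;
- the vector $x_s$ has rank at least $j-j_{s-1}$.

The chain is **complete** if the last rank equals $j-j_{s-1}$. A complete chain has the $j$-label $D_s=D_{s-1}+\operatorname{supp}x_s$. An incomplete chain has the $j$-label $(D_{s-1},[x_s])$. By Theorem 2.1, the complete chains form a smooth irreducible closed subvariety of codimension $r-2j$ in the variety of all chains of type $J$.

**Proposition 2.5.** *For $0\le j\le n$ the following hold on $V_j$.*

(a) *$E_J^\circ$ is the variety of chains of type $J$. On it, $\mathcal O(E_{j_0}+\dots+E_{j_{i-1}})$ is the tautological line $\mathbb Cx_i$, for $1\le i\le s$.*

(b) *For $m\ge j$, each $F\in I_m(M)$ is a section of $\mathcal O(-\sum_{i<j}(m-i)E_i)$. Its value on $x_1^{j_1-j_0}\otimes\dots\otimes x_s^{m-j_{s-1}}$ is*
$$\mathrm{Nm}(x_0)\cdots\mathrm{Nm}(x_{s-1})\,F_{D_{s-1}}(x_s).$$

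(c) *$\widetilde X_j\cap E_J^\circ$ is the locus of complete chains.*

*Proof.* Everything is clear for $j=0$. We use induction.

*Step 1: (a) and (b) imply (c).* Take $m=j$ in (b). By Lemma 2.2, evaluation at a chain is the functional of its label. Hence $I_j(M)$ generates $\mathcal O(-\sum_{i<j}(j-i)E_i)$ and defines a morphism from $V_j$ to projective space. This morphism sends $X_j^\circ$, and so $\widetilde X_j$, into the closed image of $C^{(j)}$. By Lemma 2.4, every chain in $\widetilde X_j$ is complete. By transversality and irreducibility, it remains to show that $\widetilde X_j$ meets $E_J^\circ$.

Choose general $w_1,\dots,w_j\in X_1$. Consider the arc $\sum\epsilon^{\mu_i}w_i$ in $X_j$, where $\mu_i=\#\{l\in J:l<i\}$. For $m\le j$, the ideal generated by $I_m(M)$ has order $\mu_1+\dots+\mu_m$ along it, by multilinearity and Lemma 2.3. On the lifted arc we therefore have
$$\sum_{i<m}(m-i)\operatorname{ord}E_i=\sum_{l\in J,\ l<m}(m-l)\qquad(1\le m\le j).$$
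So $\operatorname{ord}E_i$ is $1$ for $i\in J$ and $0$ otherwise, as required.

*Step 2: passing from $j$ to $j+1$.* The blow-up does not change the locus of incomplete chains. By transversality, $E^\circ_{J\cup\{j\}}$ is the projectivized normal bundle of the complete chains inside $E_J^\circ$. By Theorem 2.1(1), this bundle has fibers $\operatorname{Hom}(\mathbb Cx_s,V(M(-2D_s)))$, or just $V(M(-2D_0))$ if $s=0$. This gives (a).

By Lemma 2.2, $F$ vanishes to order at least $m-j$ along $\widetilde X_j$. The section it induces on $E_j$ is its initial form. By transversality, this can be computed inside $E_J^\circ$. Applying Lemma 2.2 to $F_{D_{s-1}}$ at $x_s$ gives (b). ∎

### 2.4. Stratifying the normal cone

**Lemma 2.6.** *If $\deg L\ge2g+2m-1$, distinct $m$-labels define nonproportional functionals.*

*Proof.* By Lemmas 2.3 and 2.4, we may assume that both labels have $D=0$. Suppose that independent vectors $y,y'$ of rank $>m$ define the same functional $\tau$ up to scale. We use a standard argument with linear syzygies (compare [Vrm]).

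Let $\Theta$ be the matrix of linear relations on $I_m(L)$. At a point $y''\notin X_{m-1}(L)$, the kernel of $\Theta(y'')^{t}$ is spanned by evaluation at $y''$. By linearity, $\Theta(y'')^t\tau=0$ on the whole plane $\langle y,y'\rangle$. On this plane we thus have $F(y'')=f(y'')\tau(F)$ for all $F\in I_m(L)$, where $f$ is a binary form of degree $m$.

A nonzero root $x$ of $f$ lies in $X_{m-1}(L)$. Lift the line $x+\epsilon y$ to the resolution for $(L,m)$. At $\epsilon=0$ we get a chain starting with $x$ whose functional is $\tau$. Its label has $D\neq0$, contradicting Lemma 2.4. ∎

*Proof of Theorem 1.1.* The space $I_n(M)$ generates the ideal of $X_k$. So the deformation to the normal cone is the closure $\mathcal D$ of
$$\{(x,\tau,t)\in V\times I_n(M)^*\times\mathbb C^*:\ \tau(F)=F(x)/t\},$$
and $\mathcal N$ is its fiber $t=0$. Let $\mathcal D^*$ and $\mathcal N^*$ be the open sets where $\tau\ne0$.

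On $V_n$ the ideal becomes $\mathcal O(-E)$, with $E=\sum_{i=0}^k(n-i)E_i$. Let $T$ be the space of nonzero vectors $\xi$ in $\mathcal O(E)$, and let $s_E$ be the canonical section. Setting $\tau(F)=\langle F,\xi\rangle$ and $t=s_E/\xi$ defines a proper surjection
$$\pi:T\to\mathcal D^*,$$
which is an isomorphism over $t\ne0$. It sends the points above a chain to $x_0$ together with the functionals of the label. Every pair in the theorem comes from a chain with $s\le2$. Lemma 2.6 finishes the proof. ∎

**Definition 2.7.** Consider the variety of triples $(x,G,[y])$ with $x\in X^\circ_{n-q(m+e)}$ and $G\in C^{(m)}$, such that $(\operatorname{supp}x+qG,[y])$ is an $n$-label. Here $y$ is omitted when $e=0$. We let $S_{m,e}$ be the $\mathbb C^*$-bundle over it of nonzero functionals of the label.

By (2.1) and the trivialization $\mathrm{Nm}(x)$, the line of these functionals is the $q$-th power of
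$$\big(\mathcal A^{(q)}_{M(-2\operatorname{supp}x)}|_G\big)^*\otimes(\mathbb Cy)^{\otimes e}.\tag{2.2}$$
This root defines a cyclic cover of $S_{m,e}$. We let $L_\lambda$ be the associated rank one local system with monodromy $\lambda$ along the $\mathbb C^*$-orbits.

When nonempty, $S_{m,e}$ is smooth over $C^{(m)}$ with irreducible fibers, and it maps injectively to $\mathcal N^*$. In particular, $IC^\lambda_e(\mu)$ is simple. Counting parameters gives
$$w(m,e):=\dim S_{m,e}+2(q-1)m=\begin{cases}r-m,&e\ge1,\\ r-m-c+1,&e=0.\end{cases}\tag{2.3}$$

**Remark 2.8.** Take $M=\omega_C(D+D')$, with $D+D'$ reduced and $\deg D=\deg D'=n$, so that $d=2g+2k$. By the residue theorem, $D$ and $D'$ define the same functional. So Lemma 2.6 fails in this degree in every genus. In genus zero, Corollary 1.4 fails as well for $k\ge1$, by Brogan's theorem.

## 3. Nearby cycles

### 3.1. Review of specialization

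By definition, $\mathrm{Sp}=\psi_t\mathbb Q_{V\times\mathbb C^*}[r+1]$ on $\mathcal D$, with $\psi_t$ normalized to preserve perversity. We need three properties [Vdr], [Sai].

- It is monodromic. Its monodromy along the $\mathbb C^*$-orbits, which we use to define $\mathrm{Sp}_\lambda$, agrees with that of $\psi_t$ up to inversion.
- Its weight filtration is the monodromy filtration centered at $r$.
- Its restriction to the zero section is $\mathbb Q_{X_k}[r]$.

We work in the Grothendieck group of mixed Hodge modules with an action of $\mathbb Q(\lambda)$. It is a free module over $\mathbb Z[\mathbb L^{\pm1}]$, where $\mathbb L=[\mathbb Q(-1)]$. The **weights** of a class are those of the simple objects occurring in it.

We give the Verdier dual $\mathbb DK$ the contragredient action of the finite group $\langle\lambda\rangle$. If $K$ is pure of weight $w$, an invariant polarization shows that $\mathbb D[K]=\mathbb L^{-w}[K]$. We call any class satisfying this equation **$w$-self-dual**. Its weights are symmetric about $w$. Therefore
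$$\text{a $w$-self-dual class with weights $\le w$ equals its part of weight $w$.}\tag{3.1}$$

### 3.2. Symmetric functions

Let $\Lambda$ be the completed ring of symmetric functions over $\mathbb Z[\mathbb L^{\pm1}]$. Write $h_m$ for the complete symmetric functions and $s_\mu$ for the Schur functions. Put $[m]=1+\mathbb L+\dots+\mathbb L^{m-1}$.

Define a ring involution by $\bar{\mathbb L}=\mathbb L^{-1}$ and $\bar h_m=\mathbb L^mh_m$. Set
$$h=\sum_{m\ge0}h_m,\qquad\alpha=\frac{\bar h/h-1}{\mathbb L-1},\qquad\beta=\frac1{1-\alpha},\qquad\gamma=\frac h\beta=\frac{\mathbb Lh-\bar h}{\mathbb L-1}.$$
Subscripts denote homogeneous parts. Since $\beta-1=(\bar h-h)/(\mathbb Lh-\bar h)$, we have
$$\bar\beta_m=\mathbb L\beta_m\ \ (m\ge1),\qquad\bar\gamma=\gamma,\qquad h\alpha=\sum_m[m]h_m.\tag{3.2}$$
Modulo products, $\beta_m\equiv[m]h_m$. So the monomials in the $\beta_m$ span each degree over $\mathbb Q(\mathbb L)$.

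**Lemma 3.1.** *Write $h(t)=\sum h_mt^m$. Let $\nu$ run over the partitions with at most two parts, and let $\nu'$ be the conjugate. Then*
$$\frac1{h(t_1)h(t_2)}=\sum_\nu(-1)^{|\nu|}s_\nu(t_1,t_2)\,s_{\nu'},$$
$$\frac1{h(t_1)h(t_2)}\sum_{e>c}s_{e-c-1}(t_1,t_2)\,h_e=\sum_\nu(-1)^{|\nu|}s_\nu(t_1,t_2)\,s_{(c+1,\nu')}.$$
*Terms for which $(c+1,\nu')$ is not a partition are omitted.*

*Proof.* The first formula is the dual Cauchy identity. Its skew form [Mac, I.5] is
$$\sum_\nu(-1)^{|\nu|}s_\nu(t_1,t_2)s_{\nu'/1^i}=\frac{(-1)^is_i(t_1,t_2)}{h(t_1)h(t_2)}.$$
Expanding the Jacobi–Trudi determinant along its first row gives $s_{(c+1,\nu')}=\sum_i(-1)^ih_{c+1+i}\,s_{\nu'/1^i}$. Together these prove the second formula. In the omitted terms, $c=0$ and $\nu'_1=2$, so the determinant has two equal rows. ∎

### 3.3. The classes of the strata

Let $\mathcal F_\mu$ be the multiplicity sheaf of the representation $\mu$ in the direct image of $\mathbb Q$ under $C^m\to C^{(m)}$. Extend $s_\mu\mapsto[\mathcal F_\mu]$ linearly. Then $h_m$ corresponds to the constant sheaf, and products correspond to direct images under addition of divisors.

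On $\mathcal N^*$, define
$$\langle s_\mu\rangle_e=\mathbb L^{(q-1)m}\big[(S_{m,e}\to\mathcal N^*)_!(L_\lambda\otimes\mathcal F_\mu)\big],\qquad m=|\mu|,$$
with value zero if $(m,e)$ is out of range. Extend this linearly to $\Lambda$.

The object $L_\lambda\otimes\mathcal F_\mu[\dim S_{m,e}]$ is an intersection complex on $S_{m,e}$. Factor $S_{m,e}\to\mathcal N^*$ as an open immersion followed by a finite map, birational onto its image. Extension by zero differs from intermediate extension by a class of lower weights. Hence
$$\langle s_\mu\rangle_e=(-1)^{w(m,e)}\,\mathbb L^{(q-1)m}[IC_e^\lambda(\mu)]+\big(\text{a class of weights}<w(m,e)\big),\tag{3.3}$$
and the first term has weight $w(m,e)$.

Let $\mathcal J=\{0\le j\le k: q\mid n-j\}$. Away from the $E_j$ with $j\notin\mathcal J$, the divisor $E$ is divisible by $q$. The root $\mathcal O(E/q)$ defines a rank one local system $\widetilde L_\lambda$ on this open part of $T$, with monodromy $\lambda$ along the orbits. Its monodromy around $E_j$ is $\lambda^{\pm(n-j)}$.

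Let $J=\{j_0<\dots<j_{s-1}\}$ be a nonempty subset of $\mathcal J$. Put $j_s=n$, and define the **gaps** of $J$ by $m_i=(j_i-j_{i-1})/q$ for $1\le i\le s$.

**Lemma 3.2.** *In the class of $\pi_!\widetilde L_\lambda$ over $E_J^\circ$, the incomplete chains contribute $\langle\alpha_{m_1}\cdots\alpha_{m_{s-1}}\rangle_{m_s}$. The complete chains contribute $\langle\alpha_{m_1}\cdots\alpha_{m_s}\rangle_0$.*

*Proof.* Let $i$ range over $1,\dots,s-1$ in the first case, and over $1,\dots,s$ in the second.

*Step 1: divisibility.* The map $\pi$ factors through the map that replaces each $[x_i]$ by its support $Z_i=\sum n_pp$ and retains $\tau$. The fibers of this map are $\prod_iH^0(\mathcal O_{Z_i})^\times/\mathbb C^*$.

Normalize a unit $f$ by $f(p_0)=1$ at one point of $Z_i$. The $i$-th factor becomes an affine space times a torus with coordinates $f(p)$, $p\ne p_0$. By Proposition 2.5(b), the restriction of $\widetilde L_\lambda$ has monodromy $\lambda^{\pm n_p}$ in the coordinate $f(p)$. Its compactly supported cohomology vanishes unless $q$ divides all these $n_p$. Since $q\mid\deg Z_i$, we may restrict to the locus where $Z_i=qG_i$ for every $i$.

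*Step 2: the local system.* This locus maps to $S_{m,e}$, with $G=\sum G_i$ and with $e=m_s$ or $e=0$ respectively. On it, $\mathrm{Nm}(x_i)$ is the $q$-th power of $\mathrm{Nm}_{G_i}(x_i|_{G_i})$. These smaller norms and (2.1) identify the root $\mathcal O(E/q)=\bigotimes_{l=1}^s(\mathbb Cx_l)^{\otimes m_l}$ with the root (2.2).

The $q$-th power of this identification agrees with the one given by $\pi$ up to a constant. Indeed, their ratio is a unit on a product of symmetric powers of $C$. So $\widetilde L_\lambda$ is the pullback of $L_\lambda$. By the projection formula, it remains to find the class of the locus over $S_{m,e}$.

*Step 3: counting generators.* Consider a family of line bundles $L$ and divisors $G$ of degree $l$. A section of $L|_G$ generates the submodule $L(-G')|_{G-G'}$ for a unique $G'\le G$. Stratify the bundle of sections by $\deg G'$. Induction shows that the class of the generators is pulled back from a symmetric function $\theta_l$, with $\mathbb L^lh_l=\sum_jh_j\theta_{l-j}$. Thus $\sum\theta_l=\bar h/h$.

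The generators on $qG$ form an affine bundle of rank $(q-1)l$ over the generators on $G$. Modulo scalars, their class is therefore $\mathbb L^{(q-1)l}\alpha_l$. Multiplying over $i$ proves the lemma. ∎

We abbreviate $\{f\}_e=\langle f\rangle_e+\langle f\alpha_e\rangle_0$. The whole of $E_J^\circ$ then contributes $\{\alpha_{m_1}\cdots\alpha_{m_{s-1}}\}_{m_s}$.

### 3.4. Identifying the intersection complexes

For $e\ge1$, define
$$A_e(f)=\sum_{i=0}^{e-1}\{hfh_i\}_{e-i},\qquad B(f)=\langle hf\rangle_0 .$$
We apply $B$ only to series without constant term. By (3.2),
$$A_e(f)=\sum_{i<e}\langle hfh_i\rangle_{e-i}+[e]\,B(fh_e).\tag{3.4}$$

**Lemma 3.3.** *We have $\mathbb L^r\mathbb DA_e(f)=A_e(\bar f)$ and $\mathbb L^r\mathbb DB(f)=\mathbb L^{c-1}B(\bar f)$.*

*Proof.* Put $\widetilde A_e(f)=\sum_{i<e}\{\beta f\beta_i\}_{e-i}$ and $\widetilde B(f)=\langle\beta f\rangle_0$. Let $J\subset\mathcal J$ have gaps $m_1,\dots,m_s$.

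The varieties $T|_{E_J}$ and $T|_{E_J\cap\widetilde X_n}$ are smooth, of dimensions $r+1-s$ and $r+1-s-c$, and they are proper over $\mathcal N^*$. On each of them, $\widetilde L_\lambda$ has nontrivial monodromy around every component of a normal crossing boundary. Its extension by zero is therefore pure. So the classes of the direct images are self-dual, with respect to the weights $r+1-s$ and $r+1-s-c$ respectively.

Enlarging $J$ inside $\mathcal J$ amounts to adding gaps at the start and subdividing the existing gaps. Since $\beta=\sum_j\alpha^j$, Lemma 3.2 identifies the two classes as
$$\widetilde A_{m_s}(\beta_{m_1}\cdots\beta_{m_{s-1}})\qquad\text{and}\qquad\widetilde B(\beta_{m_1}\cdots\beta_{m_s}).$$
These expressions vanish when $\sum m_i>n/q$. By (3.2), the asserted formulas thus hold for $\widetilde A_e$ and $\widetilde B$ on all monomials in the $\beta_m$. The monomials span over $\mathbb Q(\mathbb L)$ and the Grothendieck group is torsion-free, so the formulas hold for all $f$.

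Finally, $h=\beta\gamma$ gives $A_e(f)=\sum_{j<e}\widetilde A_{e-j}(\gamma f\gamma_j)$ and $B(f)=\widetilde B(\gamma f)$. Now use $\bar\gamma=\gamma$. ∎

Set $\delta_e=\mathbb L^c[e-c]h_e$ for $e>c$, and $\delta_e=0$ otherwise.

**Proposition 3.4.** *For $|\mu|=m$ and $e\ge1$, we have on $\mathcal N^*$*
$$\begin{aligned}B(s_\mu)&=(-1)^{r-m-c+1}\,\mathbb L^{(q-1)m}[IC^\lambda_0(\mu)]\qquad(m\geq1),\\ A_e(s_\mu)-B(s_\mu\delta_e)&=(-1)^{r-m}\,\mathbb L^{(q-1)m}[IC^\lambda_e(\mu)].\end{aligned}$$

*Proof.* We have $\bar s_\mu=\mathbb L^ms_\mu$ and $\mathbb L^{c-1}\bar\delta_e=\delta_e$. By Lemma 3.3, the left sides are $w(m,0)$-self-dual and $w(m,e)$-self-dual respectively.

The first is $\sum_j\langle h_js_\mu\rangle_0$. By (3.3), its $j$-th term has weights at most $w(m,0)-j$. By (3.4), the second is
$$\sum_{j\ge0}\sum_{i<e}\langle h_js_\mu h_i\rangle_{e-i}+[\min(e,c)]\sum_{j\ge0}\langle h_js_\mu h_e\rangle_0 .$$
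The terms of the double sum have weights at most $r-m-i-j$. The remaining terms have weights at most
$$2\min(e,c)-2+(r-m-e-c+1)<r-m .$$
Both formulas now follow from (3.1) and (3.3). ∎

### 3.5. The main theorem

*Proof of Theorem 1.2.* Nearby cycles commute with the proper map $\pi$. On $T$, the divisor of $t$ is the pullback of $E$, which has normal crossings.

Over $E_J^\circ$, the $\lambda$-part of the nearby cycles vanishes unless $J\subset\mathcal J$. In that case its unshifted cohomology sheaves are $\widetilde L_\lambda\otimes\wedge^i\big(\mathbb Q(-1)^{|J|-1}\big)$, with total class $(1-\mathbb L)^{|J|-1}[\widetilde L_\lambda]$. This is the Denef–Loeser formula; see [GLM, §3] for Hodge modules.

Since $\sum_j(1-\mathbb L)^j\alpha^j=h/\bar h$, Lemma 3.2 gives
$$(-1)^r[\mathrm{Sp}_\lambda|_{\mathcal N^*}]=\sum_{e\ge1}\{h/\bar h\}_e=\sum_{e\ge1}A_e\Big(\frac1{h\bar h}\Big).$$
The second equality uses $\sum_eA_e(f)=\sum_e\{h^2f\}_e$. Subtract and add $\sum_eB(\delta_e/h\bar h)$, and apply Lemma 3.1 with $(t_1,t_2)=(1,\mathbb L)$. The class becomes
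$$\sum_\nu(-1)^{|\nu|}s_\nu(1,\mathbb L)\Big(\mathbb L^cB(s_{(c+1,\nu')})+\sum_{e\ge1}\big(A_e(s_{\nu'})-B(s_{\nu'}\delta_e)\big)\Big).\tag{3.5}$$

For $\nu'=(2^i,1^j)$ we have $s_\nu(1,\mathbb L)=\mathbb L^i[\operatorname{Sym}^jU]$. By Proposition 3.4, every term of (3.5) has sign $(-1)^r$ and weights centered at $r$. So the two sides of Theorem 1.2 have the same class on $\mathcal N^*$.

Pure Hodge modules are semisimple. The class therefore determines, in each weight, the constituents not supported on the zero section. The isomorphisms $N^j:\operatorname{gr}^W_{r+j}\to\operatorname{gr}^W_{r-j}(-j)$ then determine the primitive parts, and hence the action of $N$. Finally, monodromy acts trivially on any subquotient supported on the zero section, so $\mathcal R_\lambda=0$ for $\lambda\ne1$. ∎

### 3.6. The zero section

*Proof of Theorem 1.3.* Take $q=1$. Let $\iota$ be the zero section and $\mathrm{pr}:\mathcal N\to X_k$ the projection.

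Let $K$ be a simple constituent of weight $w$ not supported on the zero section. Then $[\iota^*K]$ has weights $<w$, and $[\iota^!K]$ has weights $>w$. Since $K$ is monodromic, $\iota^!K\cong\mathrm{pr}_!K$. Therefore
$$[\iota^*K]=\text{the part of weight}<w\text{ of }-[\mathrm{pr}_!(K|_{\mathcal N^*})].\tag{3.6}$$
We obtain $[\mathcal R_1]$ by subtracting these classes from $(-1)^r[\mathbb Q_{X_k}]$.

*Step 1: a generating series.* Adjoin $v=\mathbb L^{1/2}$ and normalize $H$ to weight zero. Put $P(z)=\sum_i(-z)^i\wedge^iH$. By Macdonald's formula, $[C^{(m)}]=v^m\sigma_m$, where
$$\sigma(z)=\sum_m\sigma_mz^m=\frac{P(z)}{(1-vz)(1-z/v)}.$$

The map $\mathbb B^a\to X_a$ is semismall, with fiber $C^{(a-j)}$ over $X_j^\circ$. As in [Bro], the decomposition theorem gives
$$b_a:=\sum_{j\le a}[C^{(a-j)}][\mathbb Q_{X_j^\circ}]=\sum_{j\le a}\mathbb L^{a-j}[IC_{X_j}].$$
We encode the class $v^c\mathbb L^{n-a}b_a$, which has weight $r$, by $z^{n-a}$, and we work modulo $z^{n+1}$. With the same normalizing factor, $[IC_{X_a}]$ is encoded by $z^{n-a}(1-z)$, and $[\mathbb Q_{X_a^\circ}]$ by $z^{n-a}/\sigma(z/v)$. In particular,
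$$[\mathbb Q_{X_k}]=v^{-c-2}z(1-z)/P(z/v).$$

For $e\geq 1$, the choice of $([y],\tau)$ in $S_{m,e}$ contributes the factor $\mathbb L^{2e+c}-\sum_{j\le e}\theta_j(C)$. Here $\theta_j(C)$ is the total class of the generators from the proof of Lemma 3.2. Let $f=s_\mu$ have degree $m$, and let $f^\sigma$ be its image under $h_i\mapsto\sigma_i$. From (3.4) and $h\sum\theta_j=\bar h$ we get
$$\begin{aligned}-v^m\,\mathrm{pr}_!A_e(f)&=f^\sigma z^{m+e}\sum_{i<e}\sigma_i\,(v^{3i-2e-c}-v^{2e+c-3i}),\\ -v^{m+c-1}\,\mathrm{pr}_!B(f)&=f^\sigma z^m\,(v^{-1}-v).\end{aligned}$$

The powers of $v$ on the left normalize the intersection complexes of Proposition 3.4 to weight $r$. So (3.6) amounts to keeping the negative powers of $v$. The multiplicities in (3.5) must not be truncated, and we record them as $s_\nu(u,u^{-1})$ in a separate variable $u$.

Put $\chi_j(u)=(u^{j+1}-u^{-j-1})/(u-u^{-1})$ for $j\in\mathbb Z$. For $j\ge0$ this is the character of $\operatorname{Sym}^jU$. For a series $\Phi$, let $\Phi^-$ be obtained by keeping the negative powers of $v$ and then setting $v=u$. Summing (3.5) with Lemma 3.1 gives
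$$(-1)^c[\mathcal R_1]=\frac{u^{-c-2}z(1-z)}{P(z/u)}-\Phi_c^-,$$
where
$$\begin{aligned}\sigma(uz)\sigma(z/u)\,\Phi_c={}&\sum_{0\le i<e}\sigma_iz^e(v^{3i-2e-c}-v^{2e+c-3i})\\&+(v-v^{-1})\sum_{e\ge0,\ e>c}\sigma_ez^e\big(\chi_{e-c-1}(v)-\chi_{e-c-1}(u)\big).\end{aligned}$$

*Step 2: removing $H$.* For $l\in\mathbb Z$, let $\Phi^0_l$ be the same expression with $P=1$ and $c=l$. Put $Q_l=u^{-l-2}z(1-z)-(\Phi_l^0)^-$. Lowering $i$, $e$ and $c$ by the same amount changes neither $3i-2e-c$ nor $e-c$. Hence
$$(-1)^c[\mathcal R_1]=\frac1{P(uz)P(z/u)}\sum_i(-z)^i\wedge^iH\;Q_{c-i}.$$
The first factor equals $\sum_j\operatorname{Sym}^j(H\otimes U)z^j$. Passing to the basis $[IC_{X_a}]$ divides by $1-z$. By semisimplicity, it remains to prove $Q_l=(-1)^l\varrho_l$.

Let $z=\zeta^2$, and let $\mathrm{Ev}$ denote the even part in $\zeta$. Put
$$\eta=\frac{(1-u\zeta^3)(1-\zeta^3/u)}{1-\zeta^4},$$
so that $\mathrm{Ev}[\zeta^l\eta]=(-1)^l\varepsilon_l$. Put also
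$$\Pi=\prod_{\pm,\pm}(1-u^{\pm1}v^{\pm1}z),\qquad\Gamma=\frac{\Pi}{(1-z)(1-v^2z)(1-z/v^2)}=\sum_{j\in\mathbb Z}\Gamma_jv^j .$$
Then $\Gamma|_{v=u}=1-z$. Take partial fractions in $v$, using the poles $v=\pm1/\zeta$ and the value $-z/(1-z)$ at infinity. For $j\ge0$ this gives
$$(1-z)\Gamma_{\pm j}=\mathrm{Ev}\big[\zeta^j(1-u\zeta)(1-\zeta/u)\eta\big]-\begin{cases}z,&j=0,\\0,&j>0.\end{cases}\tag{3.7}$$

*Step 3: positive indices.* For $l\ge1$, summing geometric series gives $\Phi_l^0=\Psi(v)-\Psi(1/v)$, with
$$\Psi=zv^{-l-2}\Gamma+z^{l+1}v^{-l-2}\,\Pi\Big(\frac1{(1-uz/v)(1-z/(uv))}-\frac1{(1-z)(1-z/v^2)}\Big).$$
The second summand contains only negative powers of $v$, and it vanishes at $v=u$. By (3.7),
$$Q_l=z\sum_{i\ge0}\Gamma_{l+2+i}u^i+z\sum_{i\ge1}\Gamma_{l+2+i}u^{-i}=\mathrm{Ev}[\zeta^{l+4}\eta].$$

*Step 4: the other indices.* For $l\ge0$, with $\chi_j=\chi_j(u)$, the same summation gives
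$$\Phi^0_{-l}=(v^l-v^{-l})\Gamma+(v^{-1}-v)\big(\chi_{l-1}-(v+v^{-1})\chi_{l-2}z+\chi_{l-3}z^2\big).$$
Therefore
$$Q_{-l}=u^{l-2}z(1-z)-u^{-1}\chi_{l-1}+u^{-2}\chi_{l-2}z-u^{-1}\chi_{l-3}z^2-\sum_{i\ge1}u^{-i}(\Gamma_{l+i}-\Gamma_{l-i}).$$
This yields $Q_0=z^2$ and, by (3.7), $Q_{-1}=-\mathrm{Ev}[\zeta\eta]$. It also yields the recurrence
$$Q_{-l-1}-\chi_1Q_{-l}+Q_{-l+1}=\Gamma_{l+1}-\Gamma_{l-1}\qquad(l\ge1).$$
By (3.7), the solution for $l\ge1$ is
$$Q_{-l}=-\mathrm{Ev}[\zeta^l\eta]-(1-z+z^2)\chi_{l-2}.$$
This proves the formula for the $R_a$.

Each series $z^i\varrho_{c-i}$ has order at least $(c+4)/2$. This exceeds $n$ when $d\ge g+4k$, which proves the last assertion. ∎

*Proof of Corollary 1.4.* Put $\ell=\lfloor n/q\rfloor$. A nonzero summand in Theorem 1.2 has $j\le\ell-1$. If $\ell\ge1$, equality is attained by $IC^\lambda_1(1^{\ell-1})$ when $c>0$, and by $IC_0^\lambda(1^\ell)$ when $c=0$. By Theorem 1.3, $R_a$ involves $\operatorname{Sym}^jU$ only for $j\le n-a-2$, so the zero section contributes no larger block. If $\ell=1$, the summand just named is the only one. ∎

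### 3.7. Examples

**Example 3.5.** Let $C$ be a rational normal curve of degree $2k+1$, so that $X_k$ has codimension two and $c=0$. Then
$$\operatorname{gr}^W\mathrm{Sp}_\lambda=\bigoplus_{m=1}^{\lfloor n/q\rfloor}\operatorname{Sym}^{m-1}U\otimes IC_0^\lambda(1^m)\ \oplus\ \mathcal R_\lambda,\qquad\mathcal R_1=\bigoplus_{a<k}IC_{X_a}.$$

**Example 3.6.** Let $g=2$ and $d=2k+5$, so that $c=2$. The last sum in Theorem 1.3 collapses to $z^3+(\wedge^2H-1)z^4+z^5$. The negative terms in the $\varrho_{-l}$ have replaced $\wedge^2H$ by its primitive part.
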